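\documentclass[11pt,letterpaper]{amsart}
\usepackage{amsmath,amssymb,dsfont,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathbf{A}}
\newcommand{\B}{\mathbf{B}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\one}{\mathds{1}}

\begin{document}

\title[Self-affine tile digit sets]{A short proof of the characterization of self-affine tile digit sets in $\R^n$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 52C22; Secondary 11A63, 28A80}
\keywords{self-affine tiles, skew-product-form digit sets, subdivision operator, Hilbert's basis theorem}

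\begin{abstract}
An and He proved that an integral self-affine set $T(\A,\D)$ with $\#\D=|\det\A|$ is a tile exactly when some iterate of $\D$ has skew-product form. We give a short proof. Let $f_k(z)$ count the $k$-digit expansions congruent to $z$ modulo $\A^k\Z^n$. An integer fiber $F$ of the tile with least cardinality satisfies $\one_{\A^jF}*f_k=(\#F)f_j$ for $j\le k$, and Hilbert's basis theorem then forces the sequence $(f_k)$ to stabilize. The proof needs no measure theory, no Fourier analysis and no earlier theorem on tilings. The finite zero-covering theorem and the multiple tiling theorem of An and He follow quickly. We also bound the number of iterations in every dimension.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Self-affine tiles}
Fix a matrix $\A\in M_n(\Z)$ whose eigenvalues all lie outside the closed unit disk, and a set $\D\subset\Z^n$ of $m:=|\det\A|$ digits. Let $T=T(\A,\D)$ be the unique nonempty compact set with $\A T=T+\D$ \cite{Hut81}. With $\D_0=\{0\}$ and $\D_k=\D+\A\D+\cdots+\A^{k-1}\D$, we have
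\begin{equation}\label{eq-T}
\A^kT=T+\D_k,\qquad k\ge0.
\end{equation}
We call $T$ a \emph{tile} if its interior is nonempty. It is equivalent to ask that its Lebesgue measure $|T|$ be positive, or that it tile $\R^n$ by translations \cite{B91,LW96a}.

Which digit sets give tiles? Complete residue sets modulo $\A\Z^n$ do \cite{B91}, but there are others, such as $\{0,1,8,9\}$ in base $4$. Successively wider classes of product forms were studied in \cite{LW96b,LR03,LLR17,AL19}. Li and Rao \cite{LR25} introduced the skew-product form and showed that on the line it describes every tile digit set, up to iteration. An and He \cite{AH26} recently proved this in all dimensions. The purpose of this paper is to give a simpler proof of their theorem.

\subsection{Tiling sets and periodicity}
A set $\J\subset\Z^n$ is \emph{self-replicating} if $\J=\D+\A\J$. A set or function is \emph{fully periodic} if its periods include a lattice of rank $n$. We say that $\J$ is a \emph{$q$-fold tiling set} of $T$ if almost every point lies in exactly $q$ of the sets $T+j$, $j\in\J$.

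Li and Rao tied the digit problem to the decreasing sequence
$$
\J_k:=\D_k+\A^k\Z^n,\qquad \J_{k+1}=\D+\A\J_k .
$$
They showed that, for a tile, some iterate of $\D$ has skew-product form if and only if this sequence stabilizes, and they conjectured that it always does. For $n=1$ they deduced this from the periodicity of self-replicating tilings \cite{K92,LR03}, which fails for $n\ge2$ \cite[Example~2.3]{LW96a}. We prove stabilization directly, by counting the points of $\J_k$ with multiplicity.

\subsection{Main results}
Let $\B$ be the transpose of $\A$. For a finite set $E\subset\Z^n$ and $k\ge1$, put
$$
P_E(\xi)=\sum_{d\in E}e^{2\pi i\,d\cdot\xi},\qquad
\mathcal Z_k=\{v\in\Z^n:P_\D(\B^{-k}v)=0\}.
$$
The three theorems below are due to An and He \cite[Theorems~1.5, 1.7 and~1.8]{AH26}. The first is a finite form of Kenyon's criterion \cite{K92}; for $n=1$ see also \cite{P00,KPT25}.

\begin{theorem}\label{thm-zero}
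$T$ is a tile if and only if, for some $N\ge1$,
\begin{equation}\label{eq-Z}
\Z^n\setminus\B\Z^n\subset\mathcal Z_1\cup\cdots\cup\mathcal Z_N .
\end{equation}
\end{theorem}

\begin{definition}[\cite{LR25}]
The set $\D_N$ has \emph{skew-product form} with respect to $\A^N$ if it has $m^N$ elements and is a disjoint union
\begin{equation}\label{eq-skew}
\D_N=\bigsqcup_{j=0}^{s-1}\bigl(w_j+\A^N\E_j\bigr),
\end{equation}
where $\W=\{w_0,\ldots,w_{s-1}\}$ and the $\E_j$ are finite subsets of $\Z^n$, and addition maps each $\W\times\E_j$ bijectively onto $\Z^n/\A^N\Z^n$.
\end{definition}

\begin{theorem}\label{thm-main}
$T$ is a tile if and only if $\D_N$ has skew-product form with respect to $\A^N$ for some $N\ge1$. One may take any $N$ for which \eqref{eq-Z} holds.
\end{theorem}

\begin{theorem}\label{thm-multi}
If $T$ is a tile, then $|T|$ is an integer and, for some divisor $q$ of $|T|$, there is a $q$-fold tiling set $\J\subset\Z^n$ of $T$ that is fully periodic and self-replicating.
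\end{theorem}

An and He also prove that planar tiles have periodic one-fold tilings. That argument is independent of Theorem~\ref{thm-main}, and we do not revisit it.

To our knowledge, the only earlier proof of Theorem~\ref{thm-main} in all dimensions is that of \cite{AH26}. It starts from two theorems of Lagarias and Wang, on integer tiling sets and on uniqueness of expansions. It decomposes $T$ measurably by integer fibers and compares generic fibers across scales. A descending chain of subvarieties of $(\mathbb C^\times)^n$ then gives \eqref{eq-Z}, and inverting a minor of a Fourier matrix leads back to the digits. The converse implications are quoted from Kenyon and from Li and Rao.

We keep two ideas of An and He, namely integer fibers and a Noetherian chain condition, and make two changes.
\begin{enumerate}
\item We use a single fiber of \emph{least cardinality}. An inequality and an average then replace the theorems of Lagarias and Wang and all of the measure theory (Lemma~\ref{lem-fiber}).
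\item We apply the chain condition to the counting functions themselves, through the identity \eqref{eq-key}. This gives stabilization at once, with no passage to Fourier zeros and back (Theorem~\ref{thm-stable}).
\end{enumerate}
The characterization in Theorem~\ref{thm-main} then rests only on Hilbert's basis theorem and Baire's theorem. Fourier coefficients appear just once, to translate stabilization into \eqref{eq-Z}. The final count (Lemma~\ref{lem-skew}) is that of Li and Rao, and we include its proof.

Section~\ref{sec-pre} introduces the counting functions. Section~\ref{sec-zero} shows that they stabilize and proves Theorem~\ref{thm-zero}. Section~\ref{sec-skew} proves Theorems~\ref{thm-main} and~\ref{thm-multi}. Section~\ref{sec-rem}, which is not needed for these proofs, bounds $N$ and gives an example.

\subsection{Disclosure of AI use}
This paper was written by an AI system and has not been refereed.

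\section{Preliminaries}\label{sec-pre}

\subsection{Convolution and the Noetherian property}
Under convolution, the finitely supported functions $\Z^n\to\Z$ form the ring $\Z[x_1^{\pm1},\ldots,x_n^{\pm1}]$, and all functions $\Z^n\to\Z$ form a module over it. This point of view is familiar in tiling theory; see \cite{KS20}. By Hilbert's basis theorem the ring is Noetherian, so we have the following.

\begin{proposition}\label{prop-Hilbert}
For any sequence $p_0,p_1,\ldots$ in this ring there is an $N\ge1$ such that $p_N$ lies in the ideal generated by $p_0,\ldots,p_{N-1}$.
\end{proposition}

For a finite set $E\subset\Z^n$ we abbreviate $\one_E*f$ to $E*f$, so that $(E*f)(z)=\sum_{a\in E}f(z-a)$. The \emph{mean} of a fully periodic function is its average over the cosets of a period lattice. Convolution with $E$ multiplies the mean by $\#E$.

\subsection{The counting functions}
The \emph{subdivision operator} \cite{CDM91} of $(\A,\D)$ acts on functions $f:\Z^n\to\Z$ by
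$$
Sf(z)=\sum_{\substack{(d,u)\in\D\times\Z^n\\ d+\A u=z}}f(u).
$$
For every finite $E\subset\Z^n$,
\begin{equation}\label{eq-commute}
(\A E)*Sf=S(E*f),
\end{equation}
since at $z$ both sides are the sum of $f(u)$ over the triples $(a,d,u)\in E\times\D\times\Z^n$ with $d+\A(a+u)=z$.

Let $f_0\equiv1$ and $f_k=S^kf_0$. Then $f_k(z)$ is the number of words $(d_0,\ldots,d_{k-1})\in\D^k$ with
\begin{equation}\label{eq-count}
d_0+\A d_1+\cdots+\A^{k-1}d_{k-1}\equiv z\pmod{\A^k\Z^n}.
\end{equation}
Thus $f_k$ is $\A^k\Z^n$-periodic and has support $\J_k$. Its mean is $1$, because there are $m^k$ words and $m^k$ residue classes. Applying $S$ repeatedly, we see that
\begin{equation}\label{eq-persist}
f_N=f_{N-1}\quad\Longrightarrow\quad f_k=f_{N-1}\ \text{ and }\ \J_k=\J_{N-1}\ \text{ for all }k\ge N-1.
\end{equation}

\subsection{The zero-covering condition}

\begin{lemma}\label{lem-Fourier}
For $N\ge1$, condition \eqref{eq-Z} holds if and only if $f_N=f_{N-1}$.
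\end{lemma}

\begin{proof}
Let $C$ be a complete residue set modulo $\A\Z^n$. Then $f_{N-1}(z)$ counts the solutions of \eqref{eq-count} for $k=N$ when the last digit ranges over $C$ in place of $\D$. The characters of $\Z^n/\A^N\Z^n$ are $z\mapsto e^{2\pi i\,z\cdot\B^{-N}v}$, $v\in\Z^n$. Summing $f_N-f_{N-1}$ against such a character gives
$$
\bigl(P_\D(\B^{-1}v)-P_C(\B^{-1}v)\bigr)\prod_{k=2}^{N}P_\D(\B^{-k}v).
$$
For $v\in\B\Z^n$ the first factor is $m-m=0$. For all other $v$ we have $P_C(\B^{-1}v)=0$, and the expression is $\prod_{k=1}^NP_\D(\B^{-k}v)$. So all these sums vanish exactly when \eqref{eq-Z} holds.
\end{proof}

\section{Stabilization and the finite zero-covering theorem}\label{sec-zero}

The \emph{integer fiber} of $T$ over $x\in\R^n$ is the finite set
$$
F_x=\{a\in\Z^n:x+a\in T\}.
$$
Let $r=\min_{x\in\R^n}\#F_x$. An and He obtain the identity in the next lemma for generic fibers \cite[Theorem~3.5]{AH26}. For a smallest fiber it is almost immediate.

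\begin{lemma}\label{lem-fiber}
If $T$ is a tile, then $r\ge1$. If $\#F_y=r$, then $F_y*f_k\equiv r$ for every $k\ge0$.
\end{lemma}

\begin{proof}
As $T$ contains a ball and $\A^{-k}\to0$, some $\A^kT$ contains a translate of the unit cube. By \eqref{eq-T} this cube lies in $T+\Z^n$. Hence $T+\Z^n=\R^n$, that is, $r\ge1$.

Now fix $k\ge0$ and $z\in\Z^n$, and put $x=\A^{-k}(y+z)$. If $u\in F_x$, then $y+z+\A^ku\in\A^kT=T+\D_k$, so
$$
z+\A^ku=a+d\qquad\text{for some }a\in F_y,\ d\in\D_k .
$$
Different $u$ give different pairs $(a,d)$, each with $d\equiv z-a\pmod{\A^k\Z^n}$. Therefore
\begin{equation}\label{eq-ineq}
(F_y*f_k)(z)\ \ge\ \#F_x\ \ge\ r .
\end{equation}
The periodic function $F_y*f_k$ has mean $\#F_y=r$, so equality holds for every $z$.
\end{proof}

\begin{theorem}\label{thm-stable}
If $T$ is a tile, then $f_N=f_{N-1}$ for some $N\ge1$.
\end{theorem}

\begin{proof}
Let $F$ be a fiber with $r$ elements. By \eqref{eq-commute} and Lemma~\ref{lem-fiber},
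\begin{equation}\label{eq-key}
(\A^jF)*f_k=S^j(F*f_{k-j})=rS^jf_0=rf_j,\qquad 0\le j\le k .
\end{equation}
By Proposition~\ref{prop-Hilbert}, choose $N\ge1$ such that $\one_{\A^NF}$ lies in the ideal generated by the $\one_{\A^jF}$ with $0\le j<N$. Put $g=f_N-f_{N-1}$. By \eqref{eq-key}, $(\A^jF)*g=0$ for all $j<N$, and hence $(\A^NF)*g=0$. But every element of $\A^NF$ is a period of $g$, so $(\A^NF)*g=rg$. Since $r\ge1$, we get $g=0$.
\end{proof}

For the converse we adapt the Baire argument commonly used for complete residue sets. We shall need the identity
\begin{equation}\label{eq-J}
\J_{2N}=\D_N+\A^N\J_N,
\end{equation}
which follows from $\D_{2N}=\D_N+\A^N\D_N$.

\begin{lemma}\label{lem-Baire}
If $\J_{2N}=\J_N$ for some $N\ge1$, then $T$ is a tile.
\end{lemma}

\begin{proof}
The set $X=T+\J_N$ is closed, and $\A^NX=X$ by \eqref{eq-T} and \eqref{eq-J}. It contains a translate of $\A^N\Z^n$, hence a translate of $\A^{-kN}\Z^n$ for every $k\ge0$. Since $\A^{-kN}\to0$, it is dense, and so $X=\R^n$. By Baire's theorem, one of the countably many closed sets $T+j$, $j\in\J_N$, has an interior point.
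\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-zero}]
If $T$ is a tile, Theorem~\ref{thm-stable} and Lemma~\ref{lem-Fourier} give \eqref{eq-Z}. Conversely, \eqref{eq-Z} gives $\J_{2N}=\J_N$ by Lemma~\ref{lem-Fourier} and \eqref{eq-persist}, and Lemma~\ref{lem-Baire} applies.
\end{proof}

\section{Skew-product form and periodic tilings}\label{sec-skew}

The next lemma is essentially \cite[Theorem~1.2]{LR25}; see also \cite[Theorem~4.1]{AH26}.

\begin{lemma}\label{lem-skew}
For $N\ge1$, the set $\D_N$ has skew-product form with respect to $\A^N$ if and only if $\J_{2N}=\J_N$. In that case $f_N=h\one_{\J_N}$ for an integer $h\ge1$.
\end{lemma}

\begin{proof}
Take any decomposition \eqref{eq-skew} in which the $\E_j$ are nonempty and the $w_j$ are distinct modulo $\A^N\Z^n$. One is obtained by sorting $\D_N$ into residue classes, and every skew-product decomposition is of this kind. By \eqref{eq-J},
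$$
\J_N=\bigsqcup_j\bigl(w_j+\A^N\Z^n\bigr),\qquad
\J_{2N}=\bigsqcup_j\bigl(w_j+\A^N(\E_j+\W+\A^N\Z^n)\bigr).
$$
So $\J_{2N}=\J_N$ if and only if addition maps each $\W\times\E_j$ onto $\Z^n/\A^N\Z^n$. This proves the ``only if'' part.

If these maps are onto, then $\#\E_j\ge m^N/s$ for each of the $s$ indices $j$, while $\sum_j\#\E_j=\#\D_N\le m^N$. Hence $\#\E_j=m^N/s=:h$ for all $j$. So the maps are bijective and $\#\D_N=m^N$, as required. Finally, distinct words now give distinct elements of $\D_N$, so $f_N(w_j)=\#\E_j=h$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-main}]
If $T$ is a tile, then $f_N=f_{N-1}$ for some $N$ by Theorem~\ref{thm-stable}. For any such $N$, \eqref{eq-persist} and Lemma~\ref{lem-skew} show that $\D_N$ has skew-product form. By Lemma~\ref{lem-Fourier}, these are exactly the $N$ that satisfy \eqref{eq-Z}. The converse follows from Lemmas~\ref{lem-skew} and~\ref{lem-Baire}.
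\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-multi}]
Choose $N$ with $f_N=f_{N-1}$. By \eqref{eq-persist}, the fully periodic set $\J=\J_N$ equals $\J_{N+1}=\D+\A\J$, and $f_N=h\one_\J$ by Lemma~\ref{lem-skew}. Let $U=\{y\in\R^n:\#F_y=r\}$. For $y\in U$, Lemma~\ref{lem-fiber} gives
$$
\sum_{j\in\J}\one_T(y-j)=(F_y*\one_\J)(0)=r/h=:q .
$$
In particular $q$ is an integer dividing $r$.

The set $U$ is nonempty and $\Z^n$-periodic. It is open, because compactness of $T$ gives $F_x\subset F_y$ for $x$ near $y$. Equality in \eqref{eq-ineq}, with $k=1$ and $z=0$, shows that $\A^{-1}U\subset U$. As no eigenvalue of $\A$ is a root of unity, the map $x\mapsto\A x$ of $\R^n/\Z^n$ preserves Lebesgue measure and is ergodic \cite[Chapter~1]{W82}. Hence $U$ has full measure. Thus $\J$ is a $q$-fold tiling set, and $|T|=\int_{[0,1)^n}\#F_x\,dx=r$.
\end{proof}

\section{Remarks and an example}\label{sec-rem}

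\subsection{The number of iterations}
Hilbert's theorem does not bound $N$. Once stabilization is known, however, a bound follows from linear algebra, using the usual transition matrix of wavelet theory (compare \cite{GH94}). For $n=1$, a logarithmic bound is given in \cite[Theorem~6.1]{AH26}.

\begin{proposition}
Let $K=(T-T)\cap\Z^n$ and $\kappa=\#K$. If $T$ is a tile, then \eqref{eq-Z} holds with $N=\kappa+1$, and $\D_k$ has skew-product form with respect to $\A^k$ for every $k\ge\kappa$.
\end{proposition}

\begin{proof}
Put $g_k=f_{k+1}-f_k$, and let $c_k(v)$ be the mean of $z\mapsto g_k(z)g_k(z+v)$. Expanding $g_{k+1}=Sg_k$ gives
$$
c_{k+1}(v)=\frac1m\sum_{\substack{d,d'\in\D,\ v'\in\Z^n\\ \A v'=v+d-d'}}c_k(v').
$$
If $v\in K$, then every $v'$ in this sum lies in $K$, since $\A^{-1}(T+\D)=T$. So $c_k|_K=M^k(c_0|_K)$ for a fixed $\kappa\times\kappa$ matrix $M$. By Theorem~\ref{thm-stable} and \eqref{eq-persist}, some power of $M$ annihilates $c_0|_K$, and therefore $M^\kappa$ does. As $0\in K$, the mean $c_\kappa(0)$ of $g_\kappa^2$ is zero. Thus $f_{\kappa+1}=f_\kappa$, and the claims follow from \eqref{eq-persist} and Lemmas~\ref{lem-Fourier} and~\ref{lem-skew}.
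\end{proof}

\subsection{The argument in base four}

\begin{example}
Let $\A=4$ and $\D=\{0,1,8,9\}$, so that $T=[0,1]\cup[2,3]$. A smallest fiber is $F=F_{1/2}=\{0,2\}$. The sets $F$, $4F$ and $16F$ correspond to the polynomials $1+x^2$, $1+x^8$ and $1+x^{32}$. Since $1+x^2$ divides $x^{32}-x^8$, the third lies in the ideal generated by the first two. The proof of Theorem~\ref{thm-stable} therefore gives $f_2=f_1$, and indeed both equal $2\cdot\one_\J$ with $\J=\{0,1\}+4\Z$. Here $r=h=2$, so $\J$ is a one-fold tiling set, and $\D=\{0,1\}+4\{0,2\}$ is the skew-product decomposition.
\end{example}

\end{document}
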